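\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\def\cB{\mathscr{B}}\def\cC{\mathscr{C}}\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}
\def\cH{\mathscr{H}}\def\cM{\mathscr{M}}\def\cO{\mathscr{O}}\def\cP{\mathscr{P}}
\def\cU{\mathscr{U}}\def\cW{\mathscr{W}}
\def\X{\mathbb{X}}\def\Y{\mathbb{Y}}\def\V{\mathbb{V}}\def\Z{\mathbb{Z}}
\def\sG{\mathsf{G}}\def\sJ{\mathsf{J}}\def\sQ{\mathsf{Q}}\def\sR{\mathsf{R}}\def\sU{\mathsf{U}}
\def\Db{\mathscr{D}^{\operatorname{b}}}
\def\add{\operatorname{add}}\def\coh{\operatorname{coh}}\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}\def\mod{\operatorname{mod}}
\def\SL{\operatorname{SL}}\def\Tor{\operatorname{Tor}}\def\Tot{\operatorname{Tot}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
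\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Wide subcategories and a universal pair]{Higher wide subcategories and a universal $2$-homological pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF\subseteq\mod(\Phi)$ be a $d$-cluster tilting subcategory. Herschend, J\o rgensen, and Vaso classified its functorially finite wide subcategories by $d$-pseudoflat epimorphisms to finite dimensional algebras. Allowing pseudocompact targets, we classify all its wide subcategories.

\bigskip\noindent
The larger class of targets is needed for $d=2$. Over $\overline{\mathbb Q}$ we construct a single $2$-cluster tilting subcategory which contains, as a wide subcategory, every countable direct sum of $2$-cluster tilting subcategories of finite type. In every characteristic we obtain a $2$-cluster tilting subcategory with continuum many wide subcategories, only countably many of which are functorially finite.
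\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and an integer $d\geqslant1$. This paper concerns the wide subcategories of a $d$-cluster tilting subcategory which fail to be functorially finite. We classify them for every $d$, and show that for $d=2$ they can exist in abundance.

\subsection{Outline}
A {\em $d$-homological pair} $(\Phi,\cF)$ consists of a finite dimensional algebra $\Phi$ and a $d$-cluster tilting subcategory $\cF\subseteq\mod(\Phi)$. An additive subcategory of $\cF$ is {\em wide} if it is closed under $d$-kernels, $d$-cokernels, and $d$-extensions. For $d=1$, a tube over the Kronecker algebra is a wide subcategory which is not functorially finite. For $d\geqslant2$ all objects of $\cF$ are rigid, and one might expect functorial finiteness to be automatic. Theorem A describes the wide subcategories without this condition. Theorems B and C show that the condition is not automatic.

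\subsection{Background: Functorially finite wide subcategories}
The starting point is \cite[thm.\ A]{HJV}.

{\bf Theorem} (Herschend--J\o rgensen--Vaso){\bf.}
{\em The assignment $\phi\mapsto\phi_*(\cG)$ identifies the equivalence classes of $d$-pseudoflat epimorphisms of $d$-homological pairs $\phi:(\Phi,\cF)\to(\Gamma,\cG)$ with the functorially finite wide subcategories of $\cF$.}\hfill$\Box$

The closest later result is due to Kvamme \cite[thm.\ 4.9]{Kv}: Any wide subcategory of a $d$-cluster tilting subcategory of an abelian category is $d$-cluster tilting in a unique wide subcategory of that abelian category. This needs no functorial finiteness. It does not decide whether there are wide subcategories of $\cF$ outside the above bijection when $d\geqslant2$.

\subsection{This paper: All wide subcategories}
Our first result is deduced from Kvamme's theorem by means of a $\Tor$ criterion for wideness.

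{\bf Theorem A.}
{\em For each $d$-homological pair $(\Phi,\cF)$, the assignment $\phi\mapsto\phi_*(\cG)$ is a bijection
\[
\left\{\begin{array}{l}
\mbox{equivalence classes of $d$-pseudoflat epimorphisms}\\
\mbox{$\phi:(\Phi,\cF)\to(\Gamma,\cG)$ with $\Gamma$ pseudocompact}
\end{array}\right\}
\to
\left\{\begin{array}{l}\mbox{all wide}\\ \mbox{subcategories of $\cF$}\end{array}\right\}.
\]
The algebra $\Gamma$ is finite dimensional if and only if $\phi_*(\cG)$ is precovering, if and only if $\phi_*(\cG)$ is preenveloping.}\hfill$\Box$

Here $d$-pseudoflat means $\varprojlim\Tor_d^\Phi(\Gamma/I,\Gamma/I)=0$, where $I$ runs through the open ideals; see Definition \ref{def:pc}.

The main result says that one fixed pair can have a very large supply of targets. A pair $(\Gamma,\cG)$ has {\em finite type} if $\cG$ has an additive generator.

{\bf Theorem B.}
{\em Let $k=\overline{\mathbb Q}$. There is a $2$-homological pair $(\Phi,\cF)$ with the following property. Given any finite or countable family of $2$-homological pairs $(\Gamma_i,\cG_i)$ of finite type, we can replace each by a Morita equivalent pair so that there is a $2$-pseudoflat epimorphism
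\[
(\Phi,\cF)\longrightarrow\Big(\prod_i\Gamma_i\,,\,\bigoplus_i\cG_i\Big).
\]
In particular, $\bigoplus_i\cG_i$ is equivalent to a wide subcategory of $\cF$.}\hfill$\Box$

The semisimple case works in every characteristic.

{\bf Theorem C.}
{\em Let $k$ be the algebraic closure of a prime field. There are a $2$-homological pair $(\Phi,\cF)$ and modules $b_1,b_2,\ldots\in\cF$ with
\[
\dim_k\Hom_\Phi(b_i,b_j)=\delta_{ij},\qquad \Ext^2_\Phi(b_i,b_j)=0
\]
for all $i,j$. The category $\cF$ has $2^{\aleph_0}$ wide subcategories, and only countably many are functorially finite.}\hfill$\Box$

Such an $\cF$ cannot have an additive generator, cf.\ the question in \cite{I}, and the $b_i$ form an infinite semibrick of $\Ext^1$-orthogonal rigid bricks, cf.\ \cite[question 4.2]{MP}. The proofs of Theorems B and C use both $d=2$ and the assumption on $k$. We do not settle whether functorial finiteness can fail for $d\geqslant3$, or for $d=2$ over an uncountable field.

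The algebra $\Phi$ is a self-injective orbit algebra of a fractionally Calabi--Yau algebra, as in the work of Darp\"o and Iyama \cite{DI}. We build $\cF$ in countably many steps, alternately inserting one $\cG_i$ and resolving one module. The resolutions require many rigid objects. These come from encoding algebraic numbers in configurations without parameters, an idea of von Staudt and Mn\"ev \cite{Mn}, and are combined by Bongartz's universal extensions \cite{Bon}.

Section \ref{sec:def} fixes terminology and Section \ref{sec:A} proves Theorem A. Section \ref{sec:Phi} constructs $\Phi$. Section \ref{sec:models} prepares the insertion step, and Sections \ref{sec:rigid} and \ref{sec:stable} prepare the resolution step. Section \ref{sec:BC} proves Theorems B and C.

\section{Definitions}\label{sec:def}

Subcategories are full. Additive subcategories are closed under sums, summands, and isomorphisms. Duality over $k$ is written $(-)^\vee$.

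\begin{Definition}[$d$-cluster tilting and wide subcategories, see \cite{HJV}, \cite{J}]
A subcategory $\cG$ of an abelian category is {\em $d$-cluster tilting} if it is generating, cogenerating, and functorially finite, and
\[
\cG=\{x\mid\Ext^i(\cG,x)=0\mbox{ for }0<i<d\}=\{x\mid\Ext^i(x,\cG)=0\mbox{ for }0<i<d\}.
\]
An additive subcategory $\cW\subseteq\cG$ is {\em wide} if its morphisms have $d$-kernels and $d$-cokernels in $\cG$ with terms in $\cW$, and each class in $\Ext^d(\cW,\cW)$ has a Yoneda representative with terms in $\cW$.\hfill$\Box$
\end{Definition}

\begin{Definition}[Pseudocompact pairs]\label{def:pc}
A {\em pseudocompact algebra} $\Gamma$ is an inverse limit of finite dimensional algebras, with the limit topology. Let $\mod(\Gamma)$ be the category of finite dimensional right modules with open annihilator. If $\cG\subseteq\mod(\Gamma)$ is $d$-cluster tilting, then $(\Gamma,\cG)$ is a {\em pseudocompact pair}.

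An {\em epimorphism} $\phi:(\Phi,\cF)\to(\Gamma,\cG)$ is an algebra homomorphism such that $\phi_*(\cG)\subseteq\cF$ and $\Phi\to\Gamma/I$ is a ring epimorphism for each open ideal $I$. The latter condition says that restriction of scalars $\phi_*:\mod(\Gamma)\to\mod(\Phi)$ is fully faithful. We call $\phi$ {\em $d$-pseudoflat} if $\varprojlim\Tor^\Phi_d(\Gamma/I,\Gamma/I)=0$, or dually, if
\begin{equation}\label{equ:pf}
\varinjlim\Ext^d_\Phi\big(\Gamma/I,(\Gamma/I)^\vee\big)=0.
\end{equation}
Two epimorphisms are {\em equivalent} if they differ by a topological isomorphism of the targets which identifies the $d$-cluster tilting subcategories.\hfill$\Box$
\end{Definition}

\section{Proof of Theorem A}\label{sec:A}

\begin{Proposition}\label{pro:criterion}
Let $\phi:(\Phi,\cF)\to(\Gamma,\cG)$ be an epimorphism, and view $\mod(\Gamma)$ inside $\mod(\Phi)$. The following are equivalent.
\begin{enumerate}
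\item $\cG$ is wide in $\cF$.
\item $\Ext^d_\Gamma(g,g')\to\Ext^d_\Phi(g,g')$ is surjective for $g,g'\in\cG$.
\item $\phi$ is $d$-pseudoflat.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii): Let $\xi\in\Ext_\Phi^d(\Gamma/I,(\Gamma/I)^\vee)$. Choose a surjection $g\to\Gamma/I$ and an injection $(\Gamma/I)^\vee\to g'$ with $g,g'\in\cG$. The image of $\xi$ in $\Ext^d_\Phi(g,g')$ comes from $\mod(\Gamma)$, so it is killed by a surjection $x\to g$ in $\mod(\Gamma)$. Let $J\subseteq I$ be an open ideal annihilating $x$ and $g'$. Then $\Gamma/J\to\Gamma/I$ factors through $x$, and $(\Gamma/I)^\vee\to(\Gamma/J)^\vee$ factors through $g'$. Thus $\xi$ vanishes in \eqref{equ:pf}.

(iii)$\Rightarrow$(i): A $d$-kernel or $d$-cokernel in $\cG$ gives an exact sequence with terms in $\cF$. By dimension shifting it is also a $d$-kernel or $d$-cokernel in $\cF$.

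Let $\xi\in\Ext^d_\Phi(g,g')$ with $g,g'\in\cG$. By \eqref{equ:pf} there are a surjection $g_1\to g$ and an injection $g'\to g^1$ in $\cG$ which together kill $\xi$. Complete the injection to an exact sequence $0\to g'\to g^1\to\cdots\to g^{d+1}\to0$ in $\cG$. Dimension shifting shows that
\[
\Hom_\Phi(g_1,g^{d+1})\to\Ext^d_\Phi(g_1,g')\to\Ext^d_\Phi(g_1,g^1)
\]
is exact. So $\xi|_{g_1}$ comes from $\mod(\Gamma)$, and after replacing $g_1$ we have $\xi|_{g_1}=0$. The dual exact sequence now shows that $\xi$ is the pushout of an exact sequence $0\to g_{d+1}\to\cdots\to g_1\to g\to0$ in $\cG$ along a morphism $g_{d+1}\to g'$. A $d$-pushout in $\cG$, see \cite[thm.\ 3.8 and prop.\ 4.8]{J}, represents $\xi$ with terms in $\cG$.
\end{proof}

{\em Proof }(of Theorem A).
The map is well defined by Proposition \ref{pro:criterion}. We use the reconstruction theorem \cite[thm.\ 1.10.1]{EGNO} in its pseudocompact form: An essentially small $k$-linear abelian category $\cB$ with a faithful exact functor to $\mod(k)$ is $\mod(\Gamma)$ with its forgetful functor, for a unique pseudocompact $\Gamma$. This algebra is the opposite of the endomorphism algebra of the functor.

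If $\cW\subseteq\cF$ is wide, then Kvamme's theorem makes it $d$-cluster tilting in a wide subcategory $\cB\subseteq\mod(\Phi)$. Reconstruction gives $\Gamma$, and the action of $\Phi$ on the forgetful functor gives $\phi$. It is an epimorphism, and is $d$-pseudoflat by Proposition \ref{pro:criterion}. This proves surjectivity. For any epimorphism, $\phi_*(\mod\Gamma)$ consists of the cokernels of morphisms in $\phi_*(\cG)$. So the uniqueness in reconstruction proves injectivity.

Suppose that $\Phi\to w$ is a $\phi_*(\cG)$-preenvelope. Then each object of $\cG$, hence of $\mod(\Gamma)$, is a quotient of a power of $w$. The annihilator of $w$ lies in every open ideal, so it is zero and $\Gamma$ is finite dimensional. The precovering case is dual. Conversely, if $\Gamma$ is finite dimensional, then $\phi_*(\cG)$ is functorially finite by \cite[thm.\ A]{HJV}.\hfill$\Box$

\section{The algebra $\Phi$ and its stable category}\label{sec:Phi}

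\begin{Setup}
From now on, $k$ is the algebraic closure of a prime field. Fix $N\geqslant8$ invertible in $k$, and set $e=N-2$ and $n=20e$.

The ring $R=k[x_1,\ldots,x_N]/(\sum x_j^N)$ is graded by the abelian group $\mathbb L$ with generators $\vec x_j,\vec c$ and relations $N\vec x_j=\vec c$. Each $a\in\mathbb L$ has a normal form $\sum u_j\vec x_j+u\vec c$ with $0\leqslant u_j<N$, and $R_a=\prod x_j^{u_j}\cdot R_{u\vec c}$. We write $a\geqslant0$ if $u\geqslant0$, that is, if $R_a\neq0$. Put $w=x_1\cdots x_N$ and $\vec w=\sum\vec x_j$.

Let $\V$ be the Fermat hypersurface defined by $R$, and let $\mu=\mu_N^N/\mu_N$. The quotient stack $\X=[\V/\mu]$ is a Geigle--Lenzing projective space of dimension $e$, and its sheaves are the $\mu$-equivariant sheaves on $\V$. We have $H^0(\cO(a))=R_a$ and $H^i(\cO(a))=0$ for $i\neq0,e$. By \cite{HIMO}, the Serre functor is $-\otimes\cO(\vec c-\vec w)[e]$, and $\bigoplus_{0\leqslant a\leqslant e\vec c}\cO(a)$ is a tilting bundle.

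We work on $\Y=\X^{20}$. Its Serre functor is $\nu=-\otimes\omega[n]$ with $\omega^N\cong\cO$. It has the tilting bundle
\[
T=\bigoplus_{a\in A}\cO(a),\qquad A=[0,e\vec c\,]^{20}\subseteq\mathbb L^{20},
\]
and $\Lambda=\End(T)$ has finite global dimension. We identify $\Db(\Y)$ with $\Db(\mod\Lambda)$ using the tilting object $\nu^{-1}T$. Thus
\begin{equation}\label{equ:module}
\mod(\Lambda)=\{X\mid\Hom(X,T[i])=0\mbox{ for }i\neq0\}.
\end{equation}
We write $\cO(1)$ for $\cO(\vec x_1)$ and for its external powers. To {\em twist sufficiently} is to tensor with $\cO(m)$ for $m\gg0$.\hfill$\Box$
\end{Setup}

Let $w_i,\vec w_i$ be $w,\vec w$ in the $i$th factor. Call $v\in\mathbb L^{20}$ {\em admissible} if $u_j\leqslant N-2$ for all $j$ in each factor. Normal forms give
\begin{align}
H^0(\cO(v+\vec w_i))&=w_iH^0(\cO(v))&&\mbox{if $v$ is admissible,}\label{equ:adm}\\
H^0\big(\cO(a'-a+\textstyle\sum r_i\vec w_i)\big)&=0&&\mbox{if $a,a'\in A$ and some $r_i<0$.}\label{equ:neg}
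\end{align}
The second formula holds because $e\vec c-\vec w=\sum(N-1)\vec x_j-2\vec c$.

\begin{Construction}[The algebra]
Set $m_0=N(n-2)$ and $q=m_0(n+1)$, so that $(\nu[1])^{m_0}\cong[q]$ at the level of bimodules. Let $\Phi$ be the $m_0$-fold trivial extension of $\Lambda$, that is, the trivial extension of $\Lambda^{m_0}$ by its dual twisted by a cyclic permutation. It is self-injective, and projection to one factor gives a full embedding $\mod(\Lambda)\subseteq\mod(\Phi)$.

By \cite[sec.\ 7.1]{Ke}, the stable category $\cC$ of $\Phi$ is the triangulated hull of $\Db(\mod\Lambda)/[q]$, and the projection $\pi:\Db(\Y)\to\cC$ extends this embedding. By \cite{St}, the hull is the $q$-periodic derived category of $\Lambda$, and equals the homotopy category of $q$-periodic complexes of finitely generated projectives.

Through tilting, we view $\cC$ as the derived category of $q$-periodic complexes of quasi-coherent sheaves on $\Y$ with coherent cohomology. It has Serre functor $\nu$. For any twist $I$ of $T$, each object is represented by a periodic complex in $\add(I)$. If $\widetilde K$ is the unbounded complex underlying $K\in\cC$, then
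\begin{equation}\label{equ:pi}
\cC(\pi X,K)=\Hom(X,\widetilde K),\qquad\cC(\pi X,\pi Y)=\bigoplus_{l\in\Z}\Hom(X,Y[lq]).
\end{equation}
Cohomology of objects of $\cC$ will always mean cohomology sheaves.\hfill$\Box$
\end{Construction}

\begin{Definition}[Changes of frame]
Let $\Theta$ be the Fourier--Mukai functor on $\V$ whose kernel is the ideal sheaf of the diagonal. It is a shift of the spherical twist by $\cO_\V$, hence an equivalence \cite{ST}. The kernel is equivariant, so applying it in the $i$th factor gives an autoequivalence $\Theta_i$ of $\Db(\Y)$, see \cite{Pl}. If $p:\V^{20}\to\V^{19}$ forgets that factor, there are triangles
\[
\Theta_iX\to p^*\mathrm Rp_*X\to X\to.
\]
A {\em change of frame} is a composite of the $\Theta_i$ and twists by line bundles. It acts on $\cC$, compatibly with $\pi$, $\nu$, and $K\mapsto\widetilde K$.\hfill$\Box$
\end{Definition}

\begin{Lemma}\label{lem:frame}
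Let $\cH$ be a finite set of coherent sheaves on $\Y$.
\begin{enumerate}
\item Some change of frame sends all members of $\cH$ to bundles. The same holds on any power of $\X$.
\item If $\cH$ consists of bundles, then some change of frame sends each member to a bundle $X$ with $\Ext^1(X,X(-\vec w_7))=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Let a kernel on $\V\times\V$ be a sheaf which is flat over the source. Composing with a sufficient twist and then with $\Theta$ replaces it by a first syzygy of its twist, again flat over the source. Starting from the diagonal, we reach a locally free kernel in $e$ steps. Use it in each factor. By Serre vanishing and flatness over the target, the resulting functor sends a sufficient twist of any coherent sheaf to a bundle.

(ii): In this proof, $p$ and the twists refer to the seventh factor. Let $X_0$ be a sufficient twist of a member of $\cH$. Then $X_1=\Theta_7X_0$ is the kernel of the surjection $P_0=p^*p_*X_0\to X_0$, and $X_1(1)$ has no higher direct images under $p$. It is also $p$-generated, since the ideal of the diagonal is generated in bidegree $(1,1)$. So $X=\Theta_7(X_1(1))(-1)$ is a bundle, and there is an exact sequence
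\[
0\to X\to P_1\to P_0\to X_0\to0,\qquad P_1=\big(p^*p_*(X_1(1))\big)(-1).
\]
Let $b\in\{0,1\}$. For $i<e$, the functor $\Ext^i(-,P_b(-\vec w_7))$ vanishes on $P_0$, $P_1$, and $X_0$, as it does so on the fibres of $p$. Hence it vanishes on $X$ for $i\leqslant1$. Since $X_1\subseteq P_0$, the outer terms of the exact sequence
\[
\Hom(X,X_1(-\vec w_7))\to\Ext^1(X,X(-\vec w_7))\to\Ext^1(X,P_1(-\vec w_7))
\]
are zero.
\end{proof}

\begin{Construction}[Complexes from cubes]\label{con:Tot}
A {\em cubical complex} $\Sigma\subseteq\mathbb R^t$ is a finite subcomplex of the standard cubulation. Assume $t\leqslant10$. To a cell $\sigma=\prod[\sigma_i^-,\sigma_i^+]$ attach the line bundle
\[
L_\sigma=\cO\Big(\sum_i\sigma_i^+\vec w_{2i-1}-\sigma_i^-\vec w_{2i}\Big).
\]
If $\sigma\subseteq\tau$, then a product of distinct $w_j$ gives a morphism $L_\sigma\to L_\tau$. Otherwise, some $\vec w_j$ has a negative coefficient in $L_\tau\otimes L_\sigma^{-1}$. For a functor $E$ from the poset of cells to bundles, let $\Tot(E)$ be the cellular cochain complex of $\sigma\mapsto E_\sigma\otimes L_\sigma$. Its term in degree $j$ is the sum over the $j$-cells.\hfill$\Box$
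\end{Construction}

\section{Sheaf models of module categories}\label{sec:models}

\begin{Definition}[Sheaf models]
A {\em sheaf model} of a finite dimensional algebra $\Gamma$ is a $k$-linear exact functor $\mod(\Gamma)\to\coh(\X^{18})$ which has locally free values and is bijective on $\Ext^i$ for $0\leqslant i\leqslant2$.\hfill$\Box$
\end{Definition}

For instance, $k\mapsto\cO$ is a sheaf model of $k$ in any characteristic.

\begin{Proposition}\label{pro:model}
If $k=\overline{\mathbb Q}$, then every finite dimensional algebra $\Gamma$ has a sheaf model.
\end{Proposition}

\begin{proof}
An exact functor which is bijective on $\Ext^i$ is injective on $\Ext^{i+1}$. So it is enough to construct a faithful exact functor which preserves the dimensions of $\Ext^0$, $\Ext^1$, and $\Ext^2$. Its values can afterwards be made locally free by applying Lemma \ref{lem:frame}(i) to the images of the simple modules.

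Since $\Gamma$ is defined over a number field, it is a direct factor of $\sR\otimes_\Z k$ for a ring $\sR$ which is free of finite rank over $\Z$. For $r\gg0$, let $\Pi=\SL_r(\Z)^4\ltimes U$ be the group of upper triangular $4\times4$ block matrices with diagonal blocks in $\SL_r(\Z)$ and upper blocks in $M_r(\sR)$. It acts on $X^{4r}$ for each $X\in\mod(\Gamma)$.

Claim (i): {\em With $M=\Hom_k(X^{4r},Y^{4r})$, we have $H^i(\Pi,M)\cong\Ext^i_\Gamma(X,Y)$ for $i\leqslant2$.}

Let $\mathfrak u$ be the Lie algebra of strictly upper triangular block matrices over $\sR\otimes k$. As $U$ acts unipotently, Nomizu's theorem \cite{No} gives $H^*(U,M)=H^*(\mathfrak u,M)$. By Borel's theorems \cite{Bo}, for fixed $a,b$ and $r\gg0$, the cohomology of $\SL_r(\Z)$ with coefficients in $(k^r)^{\otimes a}\otimes(k^{r\vee})^{\otimes b}$ vanishes in degrees $1,2,3$, and consists of the $\SL_r(k)$-invariants in degree $0$. So in degrees at most $2$, the Hochschild--Serre spectral sequence identifies $H^*(\Pi,M)$ with the cohomology of
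\[
\Hom_k\big(\textstyle\bigwedge^\bullet\mathfrak u,M\big)^{\SL_r(k)^4}.
\]
We compute the invariants in the manner of \cite{LQ}. View the blocks of $\mathfrak u$ as arrows $a\to b$ with $0\leqslant a<b\leqslant3$. An invariant must involve each copy of $k^r$ as often as its dual. This forces the arrows in a wedge product to form one directed path, and each path admits exactly one contraction. Hence the complex of invariants has terms
\[
\bigoplus_{0\leqslant a_0<\cdots<a_j\leqslant3}\Hom_k(X\otimes\sR^{\otimes j},Y)\qquad(0\leqslant j\leqslant3),
\]
and the components of its differential are the cofaces of the bar complex.

The poset of non-empty subsets of $\{0,1,2,3\}$ is homotopy initial in the simplex category truncated at degree $3$, see \cite[lem.\ 1.2.4.17]{Lu}. So our complex is quasi-isomorphic to the normalised bar complex cut off after degree $3$. This proves the claim.

Claim (ii): {\em There is a connected $3$-dimensional cubical complex $\Sigma\subseteq\mathbb R^8$ with fundamental group $\Pi$ and vanishing second homotopy group.}

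The group $\Pi$ has type $F_\infty$, since $\SL_r(\Z)$ and $U$ do. So there is a finite simplicial complex $\Delta$, on vertices $1,\ldots,l$, with these two homotopy groups. For a simplex $\delta$, form the comb $([1,l]\times\{0\})\cup(\delta\times[0,1])$, with tips $\delta\times\{1\}$. Let $\Sigma_\delta$ be the set of quadruples of points on the comb of which at least one is a tip. It is homotopy equivalent to the fourfold join of the discrete set $\delta$, so it is $2$-connected. We have $\Sigma_\delta\cap\Sigma_{\delta'}=\Sigma_{\delta\cap\delta'}$ and $\Sigma_\emptyset=\emptyset$. By the nerve theorem \cite[thm.\ 6]{Bj}, the complexes $\Sigma=\bigcup\Sigma_\delta$ and $\Delta$ have the same homotopy groups up to degree $2$.

Let $E_X$ be the local system on $\Sigma$ defined by $X^{4r}$. Then $F_X=\Tot(E_X)$ is a complex of bundles on $\X^{17}$ in degrees $0,\ldots,3$.

Claim (iii): {\em In the abelian category of complexes of sheaves in degrees $0,\ldots,3$, we have $\Ext^i(F_X,F_Y)\cong H^i(\Pi,M)$ for $i\leqslant2$.}

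The terms have no $\Ext^j$ between them for $0<j<e$. So the groups in question are the cohomology of the non-negative part of $\Hom^\bullet(F_X,F_Y)$. By \eqref{equ:adm} and \eqref{equ:neg}, this complex has one summand $M$ for each pair $\sigma\subseteq\tau$, in degree $\dim\tau-\dim\sigma$. Such pairs index the cells in the subdivision of $\Sigma$ into cubes of half the size, and we obtain the cochain complex of that subdivision with local coefficients $M$. Now use Claim (ii).

It remains to turn complexes into sheaves. The point $x_1=\cdots=x_e=0$ of $\X$ has stabiliser $\mu_N^e$. The sheaves supported there are the nilpotent $(\Z/N)^e$-graded $k[y_1,\ldots,y_e]$-modules, with $y_j$ in the degree $\varepsilon_j$ of the $j$th basis vector. Given a complex $F^0\to\cdots\to F^3$ on $\X^{17}$, put $F^j$ in degree $\varepsilon_1+\cdots+\varepsilon_j$. Let $y_j$ act on $F^{j-1}$ by the differential for $j\leqslant3$, and let all other actions be zero. This is a faithful exact functor to $\coh(\X^{17}\times\X)$.

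Let $O_j$ be the simple sheaf at the point in degree $\varepsilon_1+\cdots+\varepsilon_j$. The Koszul complex shows that $\Ext^*(O_i,O_j)$ is zero for $j<i$, and otherwise is spanned by the product of the consecutive classes of degree one. The same holds for the simple complexes of vector spaces. By the K\"unneth formula and induction on filtrations, the functor preserves all $\Ext$ groups. Composing it with $X\mapsto F_X$ completes the proof.
\end{proof}

\section{Rigid complexes of line bundles}\label{sec:rigid}

An object $X$ of a triangulated category is {\em rigid} if $\Hom(X,X[1])=0$. This section constructs rigid complexes which detect all self-extensions of a given bundle. It is important that the line bundles in these complexes come from a fixed finite list. Deformations are taken over $k[\epsilon]/(\epsilon^2)$.

\begin{Lemma}\label{lem:ring}
Let $\sQ$ be a finite quiver whose vertices are sources or sinks. There are a finitely presented ring $\sU$ and elements $z_\alpha\in\sU$, indexed by the arrows, with the following property. Each finite dimensional representation of $\sQ$ is a direct summand of the representation $(W,z_\alpha)$, with $W$ at every vertex, for some finite dimensional left $\sU\otimes k$-module $W$ with $\Ext^1(W,W)=0$.
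\end{Lemma}

\begin{proof}
Set $\sU_0=\Z\langle h,y,p\mid yh=h^2y,\ yp=py=p^2=p\rangle$. For a large prime $m$, both $m$ and $2^m-1$ are invertible in $k$. Let $\zeta\in k$ have order $2^m-1$. Then $\sU_0$ acts on $k^{\Z/m}$: The matrix $h$ is diagonal with entries $\zeta^{2^i}$, the matrix $y$ has ones in positions $(i,i+1)$ and zeros elsewhere, and all entries of $p$ are $1/m$.

In a deformation, we can diagonalise $h$, with entries $\zeta^{2^i}(1+\epsilon\lambda_i)$. The first relation forces $y$ to keep its shape and gives $\lambda_{i+1}=2\lambda_i$, so all $\lambda_i$ vanish. After a diagonal conjugation, the image of $p$ is spanned by $(1,\ldots,1)$. The remaining relations then show that $y$ and $p$ are undeformed. So this module has no self-extensions, and neither has the $\sU_0^{\otimes3}$-module $W=(k^m)^{\otimes3}$.

Obtain $\sU$ from $\sU_0^{\otimes3}$ by adjoining idempotents $t_\alpha^+,t_\alpha^-$ which commute with $h_1,h_2,h_3$. They may act on $W$ by any diagonal matrices with entries $0,1$. These cannot be deformed, so $W$ still has no self-extensions. Set
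\[
z_\alpha=p_2p_3(t_\alpha^+-t_\alpha^-)p_1p_3.
\]
If $t_\alpha^+-t_\alpha^-$ has entries $t_{ijl}$, then $z_\alpha$ is the composite of a fixed surjection $W\to k^m$, the matrix $(\sum_lt_{ijl})_{ij}$, and a fixed injection $k^m\to W$. Thus every representation given by integer matrices occurs as a summand. Clearing denominators covers all representations over the prime field. Finally, any representation is defined over a finite extension of the prime field, and is a summand of the base change of its restriction of scalars.
\end{proof}

The algebra $\Lambda$ is generated by the arrows $x:a\to a'$ in $A$ given by single variables. Let $\sQ$ have a source for each $a\in A$, with label $a$. For each $x:a\to a'$, let it have a sink with label $a'$, and arrows to that sink from $a$ and $a'$. A representation $(W_v)$ of $\sQ$ gives an {\em associated diagram} of bundles: Place $\cO(a_v)\otimes W_v$ at a vertex with label $a_v$, and tensor the two maps into a sink with $x$ and $1$, respectively.

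More generally, consider a quiver with labels $a_v\in A$ and a set of {\em triangles}, each consisting of arrows $u\xrightarrow{\alpha}v\xrightarrow{\beta}v'$ and $u\xrightarrow{\gamma}v'$ on three distinct vertices. A {\em diagram} consists of bundles $E_v\in\add\cO(a_v)$ and morphisms along the arrows such that $\gamma=\beta\alpha$ for each triangle. It is {\em rigid} if all deformations of the morphisms which preserve these equations arise by conjugation with automorphisms $1+\epsilon\eta_v$.

\begin{Lemma}\label{lem:diagram}
There is a finite labelled quiver with triangles $\sJ\supseteq\sQ$ such that:
\begin{enumerate}
\item $a_v-a_u$ is admissible for each arrow $u\to v$.
\item Every associated diagram on $\sQ$ is a summand of the restriction of a rigid diagram on $\sJ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first allow relations which involve sums. Take $W$ from Lemma \ref{lem:ring}, and the objects $E_a=\cO(a)\otimes W$ for $a\in A$. As morphisms take the generators of $\sU$, acting on each $E_a$, and the maps $x\otimes1$. Impose the relations of $\sU$, commutation of the variables with the generators of $\sU$ and with each other, and the Fermat relations, wherever these fit in $A$.

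Consider a deformation. After conjugation, the actions of $\sU$ are undeformed. A variable becomes $x\otimes(1+\epsilon\lambda_x)$ with $\lambda_x\in\End_{\sU\otimes k}(W)$. Let the weight of a path be the sum of its $\lambda_x$. By commutation, it depends only on the starting point and the monomial. By the Fermat relation, $x_1^N,\ldots,x_N^N$ in any one factor have equal weights. Monomials of equal degree differ by exchanges of $N$th powers, so all paths from $0$ to $a$ have the same weight $\eta_a$. Thus $\lambda_x=\eta_{a'}-\eta_a$, and the deformation is trivial.

For each sink of $\sQ$, add a new copy of $E_{a'}$ and an isomorphism to it from $E_{a'}$. Define the two morphisms into it as the composites involving $z_\alpha$. Also name all partial products and sums in the relations, writing $x^N$ as $x^2\cdot x^{N-2}$. These additions preserve rigidity, and all degrees are admissible.

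Next we remove sums. A zero endomorphism stays zero under deformation if it is required to be idempotent, and other zero morphisms factor through it. To express $\gamma=\alpha+\beta$ with target $E$, add $E\oplus E$ with its injections $\iota_i$, projections $p_i$, and codiagonal $\nabla$, and add a morphism $\theta$. Impose
\[
p_i\iota_j=\delta_{ij},\quad\nabla\iota_i=1,\quad p_1\theta=\alpha,\quad p_2\theta=\beta,\quad\nabla\theta=\gamma.
\]
In a deformation, $\iota_1p_1+\iota_2p_2$ is an idempotent congruent to $1$, hence equal to $1$. So these equations express the sum and introduce only trivial deformations.

All relations now have the form $\gamma=\beta\alpha$. Include the identities and the relations $\alpha=1\alpha=\alpha1$. Let $\sJ$ have three copies of each object, numbered $0,1,2$, arrows $\alpha_{ij}$ for $i<j$, and triangles $\gamma_{02}=\beta_{12}\alpha_{01}$. In a deformation we can normalise $1_{01}$ and $1_{12}$ to be identities, and then the three copies of each morphism agree. So the diagram is rigid. Embed $\sQ$ using the arrows $\alpha_{01}$. The quiver $\sJ$ does not depend on $W$.
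\end{proof}

\begin{Construction}\label{con:F}
In the $1$-skeleton of a large cube $B=[0,l]^3$, choose disjoint trees $\sG_v$ for the vertices of $\sJ$. For each arrow $u\to v$, choose a path from $\sG_u$ to $\sG_v$ which meets all six faces of $B$. Apart from their endpoints, the paths must be disjoint from each other and from the trees. This is possible in dimension three when $l$ is large. Let $\sG$ be the union. Let $\sG_\sQ$ and $\sG^1,\ldots,\sG^s$ be the subgraphs belonging to $\sQ$ and to the triangles. Define a cubical complex in $\mathbb R^5$ by
\begin{align*}
\Sigma={}&(\sG_\sQ\times[0,1]\times0)\cup(\sG\times[1,s]\times0)\\
&\cup\bigcup_{j=1}^s\big((\sG^j\times j\times[0,1])\cup(B\times j\times1)\big).
\end{align*}
The $j$th {\em cap} consists of the cells in the $j$th term on which the last coordinate is not identically zero.

A diagram $E$ on $\sJ$ defines a functor on the cells. On $\sG$, put $E_v$ on $\sG_v$ and on the interiors of the paths ending there. The map from the initial vertex of a path to its first edge is the morphism of the arrow, and all other maps are identities. Extend constantly in the fourth direction. On the cap of a triangle $u\to v\to v'$, use the constant functor $E_{v'}$, attached to $\sG^j$ by $\gamma$, $\beta$, and $1$.

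Set $F=\Tot(E)[1]$, a complex in degrees $-1,\ldots,2$. Here we tensor all the $L_\sigma$ with $\cO(-l(\vec w_1+\vec w_3+\vec w_5))$, so that monomials in $w_1,\ldots,w_6$ give compatible maps $L_\sigma\to\cO$ for $\sigma\subseteq B\times0\times0$.\hfill$\Box$
\end{Construction}

\begin{Lemma}\label{lem:F}
If $E$ is a rigid diagram, then $F$ is rigid in $\Db(\Y)$.
\end{Lemma}

\begin{proof}
The terms of $F$ have no $\Ext^i$ between them for $0<i<e$, and $e\geqslant6$. So $\Hom(F,F[1])=H^1\Hom^\bullet(F,F)$. By \eqref{equ:neg}, a cochain of degree one has components only from facets $\sigma$ to cells $\tau$. By \eqref{equ:adm}, each component is the relevant $w_i$ times a morphism $E_\sigma\to E_\tau$. The $w_i$ are non-zero-divisors, so the cochain is a cocycle precisely if it defines a deformation of the functor $E$ on the cells. Trivial deformations give coboundaries.

In a deformation, identity maps remain invertible. We can therefore conjugate those in the fourth direction back to identities. We can do the same with those in $\sG$, which form a forest. What remains on $\sG$ is a deformation of the morphisms along the arrows of $\sJ$.

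On a cap, first trivialise over the simply connected $B\times j\times1$, and then over the vertical cells. The attaching maps now form a cocone on $\sG^j$. Its component on $\sG_{v'}$ is invertible and can be made the identity. The other components are then determined by the deformed $\beta$ and $\gamma$, and the cocone forces $\gamma=\beta\alpha$. Thus the deformation comes from a deformation of the diagram, and is trivial.
\end{proof}

\begin{Proposition}\label{pro:rigidify}
Let $X$ be a bundle with $\Ext^1(X,X(-\vec w_7))=0$, and let $\cH$ be a finite set of coherent sheaves. There is a triangle $F'\to X\to S\to$ in $\Db(\Y)$ such that:
\begin{enumerate}
\item $S$ is rigid, with cohomology in degrees $-2,\ldots,1$.
\item $\Hom(F',H[t])=0$ for $H\in\cH$ and $t\geqslant2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The line bundles $L$ in Construction \ref{con:F} form a finite set independent of $E$. We may twist $X$ and $\cH$ sufficiently, and so assume
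\begin{equation}\label{equ:far}
\Ext^{>0}(L,\cH)=0,\qquad\Ext^{<n}(X,L)=0,\qquad\Ext^{>0}(T,X)=0.
\end{equation}
Write $M_a=\Hom(\cO(a),X)$. We may also assume that the variables give a surjection $\bigoplus_{x:0\to a}M_a\to M_0$.

Claim (i): {\em There is a representation of $\sQ$ such that $X$ is the cokernel of the associated map $\bigoplus_aE_a\to\bigoplus_xE_x$, which takes the difference of the two arrows at each sink.}

For $x:a\to a'$ put $W_x=M_{a'}$. It maps to $M_{a'}$ by the identity and to $M_a$ by composition with $x$. Let $W_a$ be the kernel of the surjection $\bigoplus W_x\to M_a$, summed over the $x$ incident to $a$. The projections define a representation. A morphism from the associated cokernel to a sheaf $Y$ is a family of linear maps $M_a\to\Hom(\cO(a),Y)$ compatible with the variables. So the cokernel is $\Hom(T,X)\otimes_\Lambda T$, which is $X$ by tilting.

Choose a rigid diagram for this representation by Lemma \ref{lem:diagram}, and form $F$. Let $F_0$ be the quotient complex on the cells of $\sG_\sQ\times0\times0$. It lies in degrees $-1,0$. The maps $L_\sigma\to\cO$ give $F_0\to\bar F_0$, where $\bar F_0$ is the same cochain complex without the $L_\sigma$. Contracting trees and paths shows that $H^0(\bar F_0)$ is the cokernel of the difference map for the restricted diagram. So $X$ is a summand of it, and we obtain
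\[
f:F\to F_0\to H^0(\bar F_0)\to X.
\]

Claim (ii): {\em If $\xi\in\Ext^1(X,X)$ and $\xi f=0$, then $\xi=0$.}

Represent $\xi$ by $0\to X\to X'\to X\to0$. Let $D$ be the divisor $w_7=0$, which is reduced and Cohen--Macaulay. All components of the differential from $F_0$ to the rest of $F$ are multiples of $w_7$. So $F\to F_0$ splits on $D$, and $H^0(F_0|_D)\to X|_D$ lifts to $X'|_D$.

The map $H^0(F_0|_D)\to H^0(\bar F_0|_D)$ is bijective where $w_1\cdots w_6\neq0$. Its kernel is therefore torsion, and is killed by the lift. The map is surjective on the open set $D'$ where at most one of $w_1,\ldots,w_6$ vanishes. Indeed, $H^0(\bar F_0)$ is generated by one edge from each path. As the paths meet all faces of $B$, at any point of $D'$ we can choose these edges with $L_\sigma\to\cO$ invertible.

Thus the split surjection $H^0(\bar F_0)\to X$ lifts to $X'$ over $D'$, so $\xi$ splits on $D'$. The complement of $D'$ has codimension two in $D$, so the splitting extends to $D$. Hence $\xi$ comes from $\Ext^1(X,X(-\vec w_7))=0$.

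Now complete an $\add(F)$-precover of $X$ to a triangle $K\to F'\to X\to$, and set $S=K[1]$. Its cohomology lies in the stated degrees, and \eqref{equ:far} gives part (ii) of the proposition.

By Claim (ii), $\Hom(X,X[1])\to\Hom(F',X[1])$ is injective. So each morphism $K\to X$ extends to $F'$, and then lifts through the precover. It follows that $\Hom(K,K[1])$ embeds in $\Hom(K,F'[1])$. The latter group lies between $\Hom(F',F'[1])$ and $\Hom(X,F'[2])$, which vanish by Lemma \ref{lem:F} and \eqref{equ:far}. So $S$ is rigid.
\end{proof}

\section{Properties of rigid subcategories of $\cC$}\label{sec:stable}

Put $\nu_2=\nu[-2]=-\otimes\omega[n-2]$. Since $\nu_2^{N(n+1)}\cong[q]$, this functor has finite order on $\cC$. Serre duality reads
\begin{equation}\label{equ:Serre}
\Hom(X,Y[1])^\vee\cong\Hom(Y,\nu_2X[1]).
\end{equation}

\begin{Definition}[Stable and even objects]
An object $K\in\cC$ is {\em stable} if $\nu_2K\cong K$, and {\em even} if $H^i(K)=0$ for odd $i$. A {\em stable rigid subcategory} is $\add(M)$ for a stable rigid object $M$.\hfill$\Box$
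\end{Definition}

For a stable rigid subcategory $\cM$, the conditions $\cC(\cM,K[1])=0$ and $\cC(K,\cM[1])=0$ are equivalent by \eqref{equ:Serre}.

\begin{Lemma}\label{lem:tools}
\begin{enumerate}
\item If $S\in\Db(\Y)$ is rigid with cohomology in four consecutive degrees, then the sum of the $\nu_2$-orbit of $\pi S$ is rigid.
\item Given finitely many objects $K\in\cC$, there is an even stable rigid subcategory $\cP$ with the following properties for each $K$ and $i$. A morphism from $\cP$ to $K[i]$ is zero if it is zero on cohomology, and a $\cP$-precover of $K[i]$ is surjective on even cohomology.
\item Let $M,S\in\cC$ be stable and rigid. Consider a triangle
\[
M'\to S'\to S\to M'[1]\qquad\mbox{or}\qquad S\to S'\to M'\to S[1],
\]
whose last morphism is an $\add(M[1])$-envelope or an $\add(M)$-cover, respectively. Then $M\oplus S'$ is stable and rigid.
\end{enumerate}
\end{Lemma}

\begin{proof}
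(i): By \eqref{equ:pi}, we need $\Hom(S,\nu_2^jS[1])=0$ for all $j\in\Z$. This holds for $j=0$ by assumption and for $j<0$ for reasons of degree. Equation \eqref{equ:Serre} exchanges $j$ and $1-j$.

(ii): For the characters $\chi$ of $\mu^{20}$, choose distinct integers $m_\chi\gg0$, and put $L_\chi=\cO(-Nm_\chi)\otimes\chi$. These bundles generate the cohomology sheaves $H$ of the given objects, and $\Ext^{>0}(L_\chi\otimes\omega^j,H)=0$. Let $\cP$ be generated by the even shifts of the $\pi(L_\chi\otimes\omega^j)$. The two properties follow from \eqref{equ:pi}. A ratio of two of these line bundles is ample, anti-ample, or a power of $\omega$, so it has cohomology only in degrees $0$ and $n$. As $n$ and $q$ are even, $\cP$ is even, stable, and rigid.

(iii): We treat the first triangle; the second is dual. Minimality makes $S'$ stable. The envelope gives $\cC(S',M[1])=0$, whence $\cC(M,S'[1])=0$. Both maps in
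\[
\cC(S',S'[1])\to\cC(S',S[1])\to\cC(M',S[1])
\]
are injective, and their composite factors through $\cC(M',S'[1])=0$.
\end{proof}

\begin{Proposition}\label{pro:factor}
Let $K\in\cC$ be stable, even, and not rigid. Let $\cH$ be a finite set of coherent sheaves containing its cohomology. After a change of frame which sends $\cH$ to sheaves, there is a non-zero composite
\[
K\xrightarrow{\ a\ }S\xrightarrow{\ b\ }K[1]
\]
in which $S$ is stable and rigid, and $b$ is zero on cohomology.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:frame}(i) we may assume that $\cH$ consists of bundles. Choose a sufficient twist $I$ of $T$, so that $\Ext^{<n}(I,\cH)=0$. Represent $K$ by a periodic complex $I^\bullet$ in $\add(I)$, and let $C^j$ be the cokernel of $I^{j-1}\to I^j$. The exact sequences
\[
0\to H^j(K)\to C^j\to I^{j+1}\to C^{j+1}\to0
\]
show that if $C^j$ has positive projective dimension at a point, then $C^{j+1}$ has a larger one. So all the $C^j$ are locally free.

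For even $j$, let $V_j$ be the complex $C^j\to I^{j+1}\to I^{j+2}$, placed in degrees $0,1,2$. It maps to $C^j$ and to $C^{j+2}[-2]$. Taking differences gives a degreewise exact sequence of periodic complexes, and hence a triangle
\begin{equation}\label{equ:cut}
K\to V\to C\to K[1],\qquad V=\bigoplus_j\pi V_j[-j],\quad C=\bigoplus_j\pi C^j[-j],
\end{equation}
where $j$ is even and $0\leqslant j<q$. Indeed, the sequence is $I^j\to C^j\oplus I^j\to C^j$ in even degrees and $I^j\to I^j\to0$ in odd degrees.

Claim: {\em After a change of frame, there is a stable rigid $S$ such that each morphism from $V$ or $C$ to $K[1]$ factors through $\add(S)$, with second factor zero on cohomology.}

Let $Y$ be one of the $V_j$ or $C^j$, with $j$ even. As $K$ is even, $I^{j-2}\to I^{j-1}\to I^j\to C^j\to0$ is exact. This gives $\Ext^{\leqslant2}(C^j,\cH)=0$, and hence $\Hom(Y,\cH[t])=0$ for $t\leqslant2$. So any morphism $Y\to\widetilde K[i]$ factors through the truncation $Z=\tau_{\leqslant-3}(\widetilde K[i])$. Since $\Y$ has finite cohomological dimension, a bounded complex $Q$ satisfies
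\begin{equation}\label{equ:Z}
\Hom(Q,Z)=0\quad\mbox{if}\quad\Hom(Q,\cH[t])=0\mbox{ for }t\geqslant3.
\end{equation}

Choose surjections $P^2\to Y^2$ and $P^1\to Y^1\times_{Y^2}P^2$ from bundles with $\Ext^{>0}(P^i,\cH)=0$. The complex $Q=(P^1\to P^2)$, in degrees $1,2$, maps to $Y$, and the cone is a bundle $X_Y$. By \eqref{equ:Z}, each morphism $Y\to Z$ extends to $X_Y$, and so to $X=\bigoplus_YX_Y$.

Apply Lemma \ref{lem:frame}(ii) to $\cH\cup\{X\}$. In the new frame, $Z$ still has its cohomology in $\cH$ and in degrees at most $-3$. Proposition \ref{pro:rigidify} gives $F'\to X\to S_0\to$ with $S_0$ rigid, and $X\to Z$ extends to $S_0$ by \eqref{equ:Z}. The extension is zero on cohomology, since $S_0$ has none below degree $-2$. By \eqref{equ:pi}, this gives the required factorisations through the shifts $\pi S_0[-j]$, one summand of $V$ or $C$ at a time.

The orbit sum $S_j$ of each $\pi S_0[-j]$ is stable and rigid by Lemma \ref{lem:tools}(i). Different $S_j$ need not be compatible, so the Claim is to be read summand by summand: For the $j$th summands of $V$ and $C$ we take $S=S_j$. This is all that is used below.

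Suppose that every composite $K\to S_j\to K[1]$ with second factor zero on cohomology vanishes, for every $j$. Then $\cC(V,K[1])\to\cC(K,K[1])$ is zero. As $K$ is stable, \eqref{equ:Serre} shows that $\cC(K,K[1])\to\cC(K,V[1])$ is zero too. By \eqref{equ:cut}, each morphism $K\to K[1]$ factors through $C$. It is therefore a sum of composites of the above kind, and vanishes. This contradicts the assumption that $K$ is not rigid.
\end{proof}

\section{Proof of Theorems B and C}\label{sec:BC}

\begin{Setup}
In this section, $(\Gamma_i,\cG_i)_{i\geqslant1}$ is a sequence of $2$-homological pairs of finite type, and each $\Gamma_i$ has a sheaf model. We pull the models back along the projection from $\Y$ to its last $18$ factors. This preserves $\Ext$ groups, since $H^*(\X,\cO)=k$.\hfill$\Box$
\end{Setup}

\begin{Definition}[Stages]
A {\em stage} consists of a stable rigid subcategory $\cM=\add(M)$, a change of frame $\Psi$, and functors $\iota_i:\mod(\Gamma_i)\to\mod(\Lambda)$ for $1\leqslant i\leqslant r$, such that:
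\begin{enumerate}
\item $\iota_i$ is the sheaf model followed by an autoequivalence of $\Db(\Y)$, and $\pi\iota_i(\cG_i)\subseteq\cM$.
\item If $i\neq j$, then $\Hom(\iota_iX,\iota_jY[t])=0$ unless $t\in\{2e,n-2e\}$.
\item $\Psi M$ is even, $\Psi T$ is a sheaf, and each $\Psi\iota_iX$ is concentrated in degree $2e$.
\end{enumerate}
The {\em active sheaves} are the cohomology sheaves of $\Psi M$, of $\Psi T$, and of the $\Psi\iota_iX$ with $X$ simple.\hfill$\Box$
\end{Definition}

There are finitely many active sheaves. A further change of frame which sends them to sheaves gives another stage. In the next two proofs we work in the current frame and suppress $\Psi$.

\begin{Lemma}\label{lem:insert}
Each stage can be extended by a functor $\iota_{r+1}$, after enlarging $\cM$ and changing the frame.
\end{Lemma}

\begin{proof}
Let $\iota$ be the sheaf model of $\Gamma_{r+1}$. Twist the active sheaves $H$ sufficiently. Then $\Theta_1\Theta_2H$ is a sheaf, and
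\[
\Ext^{>0}(\iota X,H)=\Ext^{>0}(\iota X,H\otimes\omega)=0
\]
for simple $X$, hence for all $X$. In this frame, set $\iota_{r+1}=\iota$.

Its values are $\Lambda$-modules by \eqref{equ:module}. Morphisms from them to shifts of the earlier $\iota_jY$ occur only in degree $2e$. By Serre duality, morphisms in the other direction occur only in degree $n-2e$.

Let $g$ be an additive generator of $\cG_{r+1}$. The orbit sum of $\pi\iota g$ is even, and is rigid by Lemma \ref{lem:tools}(i). We have $\cC(\pi\iota g,M[1])=\Hom(\iota g,H^1(M))=0$, so it can be added to $\cM$. Finally, apply $\Theta_1\Theta_2$. As $\Theta\cO_\V\cong\cO_\V[-e]$, this moves each $\iota X$ to degree $2e$. The old active sheaves remain sheaves, so condition (iii) holds.
\end{proof}

\begin{Lemma}\label{lem:resolve}
Let $Y\in\cC$ be stable. In any stage, we can enlarge $\cM$ and change the frame so that there is a triangle $M_1\to M_0\to Y\to$ with $M_0,M_1\in\cM$.
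\end{Lemma}

\begin{proof}
Among the stages with the same functors and larger $\cM$, choose one which maximises the dimension of the space $N(\cM)$ of morphisms $Y\to Y[1]$ factoring through $\cM[1]$. Further enlargements do not change this space.

Apply Lemma \ref{lem:tools}(ii) to $M$ and $Y$. Since $M$ is even, the resulting subcategory can be added to $\cM$. So we may assume that the $\cM$-cover in the triangle
\[
K\to M_0\to Y\xrightarrow{\ \delta\ }K[1]
\]
is surjective on even cohomology. Then $K$ is even and stable, and $\cC(\cM,K[1])=0=\cC(K,\cM[1])$. If $K$ is rigid, we add it to $\cM$ and are done.

Suppose not. Apply Proposition \ref{pro:factor}, including the active sheaves in $\cH$, to get a non-zero composite $\eta:K\xrightarrow{a}S\xrightarrow{b}K[1]$. We modify $S$ twice, using Lemma \ref{lem:tools}(iii).

First form $M'\to S'\to S\to M'[1]$ with respect to $\cM$. The morphism $a$ lifts to $S'$ because $\cC(K,M'[1])=0$, and the composite $S'\to K[1]$ is still zero on cohomology.

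Next choose $\cP$ by Lemma \ref{lem:tools}(ii) for $M$, $K$, and $S'$. Form $S'\to S''\to P\to S'[1]$ with respect to $\cP$. The object $S''$ is even, since the cover is surjective on even cohomology. It is an extension of objects compatible with $\cM$. So $\cM'=\add(\cM,\cP,S'')$ is even, stable, and rigid, and defines a stage. The composite $P[-1]\to S'\to K[1]$ is zero on cohomology, hence zero. Thus $\eta$ factors as $K\xrightarrow{a'}S''\xrightarrow{b'}K[1]$.

As $\cC(S'',M_0[1])=0$, we can write $b'=\delta c$. The morphism $\theta=(ca')[1]\circ\delta$ lies in $N(\cM')=N(\cM)$. Since $\delta$ kills all morphisms from $\cM$, we get
\[
0=\delta[1]\circ\theta=\eta[1]\circ\delta.
\]
So $\eta$ factors through $K\to M_0$. But $\cC(M_0,K[1])=0$, which contradicts $\eta\neq0$.
\end{proof}

\begin{Proposition}\label{pro:main}
There are a $2$-cluster tilting subcategory $\cF\subseteq\mod(\Phi)$ and an exact functor $\iota:\bigoplus_i\mod(\Gamma_i)\to\mod(\Phi)$ which is bijective on $\Ext^0$, $\Ext^1$, and $\Ext^2$, and sends $\bigoplus_i\cG_i$ into $\cF$.
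\end{Proposition}

\begin{proof}
Since $k$ is countable, we can list the stable objects of $\cC$ up to isomorphism. Start with $\cM=0$, the identity frame, and $r=0$. Alternate Lemma \ref{lem:insert} with Lemma \ref{lem:resolve}, applying the latter to the next object on the list. Let $\cU$ be the union of the subcategories $\cM$. It is rigid and closed under $\nu_2$.

Each $Y\in\cC$ is a summand of a stable object $Y'$, which sits in a triangle $U_1\to U_0\to Y'\to U_1[1]$ with $U_i\in\cU$. The last two morphisms are a $\cU$-precover and a $\cU[1]$-preenvelope, so $\cU$ is functorially finite. If $\cC(Y,\cU[1])=0$, then $Y$ is a summand of $U_0$. By \eqref{equ:Serre}, the same holds if $\cC(\cU,Y[1])=0$. Hence the preimage $\cF$ of $\cU$ in $\mod(\Phi)$ is $2$-cluster tilting.

The $\iota_i$ send short exact sequences to triangles with terms in $\mod(\Lambda)$, so they are exact. Together they give a fully faithful functor $\iota$ into $\mod(\Lambda)\subseteq\mod(\Phi)$. For $t=1,2$, Equation \eqref{equ:pi} gives
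\[
\Ext^t_\Phi(\iota_iX,\iota_jY)=\bigoplus_l\Hom(\iota_iX,\iota_jY[t+lq]).
\]
Morphisms between these objects occur only in degrees $0,\ldots,n$, so only $l=0$ contributes. That term is $\Ext^t_{\Gamma_i}(X,Y)$ if $i=j$, and is zero otherwise.
\end{proof}

{\em Proof }(of Theorem B).
Over $\overline{\mathbb Q}$ there are countably many $2$-homological pairs of finite type up to isomorphism. Choose a sequence in which each occurs infinitely often. By Proposition \ref{pro:model}, we can apply Proposition \ref{pro:main} to it.

Any given family is indexed by a subset of the sequence. Restrict $\iota$ to this subset. Reconstruction, as in the proof of Theorem A, turns the restriction into an epimorphism $(\Phi,\cF)\to(\prod\Gamma_i',\bigoplus\cG_i')$, where $(\Gamma_i',\cG_i')$ is Morita equivalent to $(\Gamma_i,\cG_i)$. It is $2$-pseudoflat, and its image is wide, by Proposition \ref{pro:criterion}.\hfill$\Box$

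{\em Proof }(of Theorem C).
Apply Proposition \ref{pro:main} with $\Gamma_i=k$ for all $i$, and set $b_i=\iota_i(k)$. For each set $J$ of positive integers, $\add\{b_i\mid i\in J\}$ is wide: Its morphisms split, and there are no non-zero $2$-extensions between its objects. This gives $2^{\aleph_0}$ wide subcategories, which is the largest possible number since $\cF$ has countably many isomorphism classes. By Theorem A, the functorially finite ones come from homomorphisms to finite dimensional algebras $\Gamma$. There are countably many of these. Each determines $\cG$, because $\cG$ is the intersection of $\cF$ with $\mod(\Gamma)$: A module in this intersection has a resolution $0\to g_1\to g_0\to x\to0$ with $g_i\in\cG$, which splits since $\cF$ is rigid.\hfill$\Box$

\end{document}
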